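\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\A{\mathbb{A}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\std{\operatorname{std}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Wan-Zhang Conjecture]{On the Wan-Zhang Conjecture for $GSp(6)\times GSp(4)$ and $GU(4)\times GU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\boxtimes\sigma$ be a cuspidal representation of a form of $GSp(6)\times GSp(4)$ or $GU(4)\times GU(2)$ over a number field, with trivial central character and tempered at almost all places. Chen Wan and Lei Zhang conjectured that a certain central $L$-value, of degree $32$ or $20$, is non-zero exactly when a certain period is non-zero somewhere in the packet of $\pi\boxtimes\sigma$. We prove that a non-zero period forces a non-zero central value. We prove the converse when $\pi$ is a $\Theta$-lift from $GSO(3,3)$, or is endoscopic of type $(3,1)$, but not in general. The first result uses the $\Theta$-correspondence, triality and a theorem of Jiang and Zhang. The second uses a seesaw identity and the Gan-Gross-Prasad conjecture for $U(3)\times U(2)$.
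\end{abstract}
\maketitle

\section{The Wan-Zhang Conjecture}\label{intro}

In \cite{wz}, Chen Wan and Lei Zhang study ten strongly tempered spherical varieties, and for each one they conjecture a relation between a period and a central $L$-value. In three of the ten, the period is taken over a reductive group. One of these, attached to $GL(4)\times GL(2)$, was considered by Pollack, Wan and Zydor \cite{pwz}, who used residues of Eisenstein series to pass from a non-zero period to a non-zero $L$-value. This paper is about the other two.

Let $F$ be a number field with ad\`ele ring $\A$. For an $F$-group $X$, we write $[X]=X(F)\backslash X(\A)$. Let $W$ be a non-degenerate hermitian right module over an $F$-algebra $C$, in one of two cases:
\begin{itemize}
\item[(S)] $C=D$ is a quaternion algebra, possibly split, and $W$ has rank $3$;
\item[(U)] $C=E$ is a quadratic field extension, and $W$ has rank $4$.
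\end{itemize}
Fix an orthogonal decomposition $W=W_2\oplus W'$ with $W_2$ of rank $2$. We denote similitude characters by $\lambda$ and the group of scalars by $Z$, and we put $PGU=GU/Z$. Set
$$
H:=\{(h,h')\in GU(W_2)\times GU(W'):\lambda(h)=\lambda(h')\}\subset GU(W).
$$
When $D$ is split, $GU(W)$, $GU(W_2)$ and $GU(W')$ are $GSp(6)$, $GSp(4)$ and $GL(2)$.

Throughout, $\pi$ and $\sigma$ are irreducible cuspidal automorphic representations of $GU(W)(\A)$ and $GU(W_2)(\A)$, \emph{with trivial central characters, and tempered at almost all places}. The period is
\begin{equation}\label{period}
\cP(\varphi,f):=\int_{Z(\A)H(F)\backslash H(\A)}\varphi(h,h')f(h)\,d(h,h'),\qquad \varphi\in\pi,\ f\in\sigma.
\end{equation}
It converges, since the integrand is bounded and the domain has finite volume.

We next describe the $L$-function. Write $c(\cdot)$ for a Satake parameter. The group $PGU(W_2)$ is a special orthogonal group in $5$ or $3$ variables, and we let $\Sigma$ be the isobaric transfer of $\sigma$ to $GL(4)$ or $GL(2)$. In case (S), let $\rho$ be the spin representation of the dual group $Spin_7(\mathbb C)$ of $PGU(W)$. In case (U), let $\rho$ be the representation $\wedge^2$ of $SL_4(\mathbb C)$, extended to the $L$-group so that the Galois group fixes a highest weight vector. Let $\Pi$ be the isobaric representation of $GL(8)$ or $GL(6)$ with $c(\Pi_v)=\rho(c(\pi_v))$ for almost all $v$. Its existence will be part of each of our theorems. We put
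$$
L(s,\pi\times\sigma):=
\begin{cases}
L(s,\Pi\times\Sigma)&\text{in case (S)},\\
L(s,\Pi\times\Sigma)\,L^S(s,\pi,\std)&\text{in case (U)}.
\end{cases}
$$
Here $L(s,\Pi\times\Sigma)$ is the complete Rankin-Selberg $L$-function, and $L^S(s,\pi,\std)$ is the partial standard $L$-function of the restriction of $\pi$ to $U(W)$.

Call $(W_2\subset W,\pi,\sigma)$ a \emph{datum}. Two data are \emph{nearly equivalent} if they have the same Satake parameters almost everywhere. Here $E$ is kept fixed, while $D$ and the hermitian forms may vary. We use near equivalence classes in place of global packets. The non-vanishing conjecture of \cite{wz} then reads as follows.

\begin{conjecture}[Wan-Zhang]\label{conj}
We have $L(1/2,\pi\times\sigma)\neq0$ if and only if the period $\cP$ is non-zero for some datum nearly equivalent to $(W_2\subset W,\pi,\sigma)$.
\end{conjecture}

We prove the `if' statement for every datum, and we show that a non-zero period determines the finite ramification of $D$ through local root numbers (Theorem \ref{main}). We prove both directions when $D$ is split and $\pi$ has a non-zero $\Theta$-lift to $GSO(3,3)$ (Theorem \ref{convS}), and when the base change of $\pi$ in case (U) is the sum of a cuspidal representation of $GL(3)$ and a character (Theorem \ref{convU}). To our knowledge these results are new. We do not prove the `only if' statement for other $\pi$, nor the exact formula for $|\cP|^2$ which is also conjectured in \cite{wz}.

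The method is to convert $\cP$ into a Bessel period for $SO(8)\times SO(5)$ or $SO(6)\times SO(3)$. Its ingredients have a history. The passage from a reductive period to a Shalika period goes back to Friedberg and Jacquet \cite{fj}. It was carried out with $\Theta$-series for unitary groups by Chen and Gan \cite{chengan}, and a general form of this transfer of periods is in \cite{wang}. Wan and Zhang \cite{wz2} compare their $4\times2$ models with Bessel models locally. Following a $\Theta$-lift from $PGSp(6)$ by triality is an idea of Chenevier and Gan \cite{cg}. Seesaw identities were used to evaluate periods of $\Theta$-lifts in \cite{gi} and \cite{nharris}. The missing direction of Conjecture \ref{conj} is tied in this way to the corresponding direction of the orthogonal Gan-Gross-Prasad conjecture, for which see \cite{maowan}.

\begin{remark}
Like \cite{jz}, we use the endoscopic classification for orthogonal and unitary groups \cite{arthur,chenzou,ishimoto,mok,kmsw}. Our theorems inherit the hypotheses of those works.
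\end{remark}

In Section \ref{theta} we relate $\cP$ to a Shalika period of a $\Theta$-lift, and in Section \ref{bessel} we recognize the latter as a Bessel period. Section \ref{seesaw} treats the one case in which the lift fails to be cuspidal. The theorems are proved in Sections \ref{forward} and \ref{converse}. The appendix contains the calculations with Satake parameters.

\section{The $\Theta$-Correspondence for Similitude Groups}\label{theta}

Fix a non-trivial character $\psi$ of $\A/F$. We work with smooth automorphic forms. All our periods are continuous, so their non-vanishing can be tested on $K$-finite vectors.

\subsection{The Weil Representation}
Let $J$ be the space of hermitian $2\times2$ matrices over $C$, with the $F$-valued pairing $(x,y)=\frac12\operatorname{tr}(xy+yx)$. Let $G'$ be the identity component of the similitude group of the split skew-hermitian module of rank $4$ over $C$. It is a form of $GSO(8)$ in case (S), and it is $GU(2,2)$ in case (U). Its Siegel parabolic $MN$ is made up of the elements
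$$
m(a,\lambda)=\begin{pmatrix}a&\\&\lambda (a^*)^{-1}\end{pmatrix},\qquad
n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\qquad a\in GL_2(C),\ b\in J.
$$
For $x\in W^2$, let $Q(x)\in J$ be its Gram matrix, so that $Q(xa)=a^*Q(x)a$.

The group $R=\{(g,g')\in GU(W)\times G':\lambda(g)=\lambda(g')\}$ has a Weil representation $\omega$ on $\cS(W^2(\A))$; see \cite{mharris,roberts,ip}. We take trivial splitting characters, which is allowed in case (U) since both ranks are even. Then
\begin{equation}\label{weil}
\begin{aligned}
\omega(1,n(b))\Phi(x)&=\psi((b,Q(x)))\,\Phi(x),\\
\omega(g,m(a,\lambda))\Phi(x)&=j(g,a)^{1/2}\,\Phi(g^{-1}xa),
\end{aligned}
\end{equation}
where $j(g,a)$ is the modulus of the automorphism $x\mapsto g^{-1}xa$. In particular, the diagonal copy of $Z$ acts trivially. The kernel $\theta(g,g';\Phi)=\sum_{x\in W^2(F)}\omega(g,g')\Phi(x)$ is left $R(F)$-invariant.

\subsection{The Global $\Theta$-Lift}
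A superscript $+$ denotes the subgroup on which $\lambda$ is positive at all real places. Let $X$ be one of $GU(W)$, $GU(W_2)$, $GU(W')$, $H$, $G'$. By the classification of hermitian forms, $\lambda$ maps $X(\A)^+$ onto the id\`eles which are positive at all real places, and $X(F)^+$ onto the totally positive elements of $F$. By real approximation, $X(\A)=X(F)X(\A)^+$, and likewise for $Z$.

For $\varphi\in\pi$ and $g'\in G'(\A)^+$, choose $g\in GU(W)(\A)$ with $\lambda(g)=\lambda(g')$, and put
$$
\theta(\varphi,\Phi)(g'):=\int_{[U(W)]}\theta(g_1g,g';\Phi)\,\varphi(g_1g)\,dg_1.
$$
This does not depend on $g$, and it is left invariant under $Z(\A)^+G'(F)^+$. So it extends uniquely to a function on $Z(\A)G'(F)\backslash G'(\A)$. We let $\Theta(\pi)$ be the representation of $G'(\A)$ generated by these functions. The other $\Theta$-lifts in this paper are defined in the same way, without complex conjugation.

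\begin{definition}
We call $\pi$ \emph{exceptional} if we are in case (S), $D$ is split, and the restriction of $\pi$ to $Sp_6(\A)$ has a non-zero $\Theta$-lift to the split group $O(3,3)$.
\end{definition}

\begin{lemma}\label{cusp}
If $\pi$ is not exceptional, then $\Theta(\pi)$ consists of cusp forms.
\end{lemma}
\begin{proof}
By the tower property \cite{rallis}, the constant terms of $\theta(\varphi,\Phi)$ are $\Theta$-lifts of translates of $\varphi$ to smaller split spaces. Apart from $O(3,3)$, the smaller groups have, at infinitely many places, smaller split rank than $U(W)$. A tempered unramified representation does not occur in such a correspondence, by fact (A1) of the appendix.
\end{proof}

\subsection{The Shalika Period}
Fix a basis $x_0\in W^2$ of $W_2$, and put $T=Q(x_0)$ and $\psi_T(n(b))=\psi((b,T))$. For $h\in GU(W_2)$, define $a_h$ by $hx_0=x_0a_h$, and set $m(h)=m(a_h,\lambda(h))$. Then $h\mapsto m(h)$ identifies $GU(W_2)$ with the stabilizer of $\psi_T$ in $M$. For an automorphic form $\xi$ on $G'/Z$ and $f\in\sigma$, set
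$$
\xi^T(g'):=\int_{[N]}\xi(ng')\psi_T(n)^{-1}dn,\qquad
\cB(\xi,f):=\int_{[PGU(W_2)]}\xi^T(m(h))f(h)\,dh.
$$

\begin{proposition}\label{unfold}
With compatible measures, we have
\begin{equation}\label{identity}
\cB(\theta(\varphi,\Phi),f)=\int_{U(W')(\A)\backslash U(W)(\A)}\Phi(g^{-1}x_0)\,\cP(\pi(g)\varphi,f)\,dg.
\end{equation}
The left side is non-zero for some $\varphi,\Phi,f$ if and only if $\cP\neq0$ on $\pi\otimes\sigma$.
\end{proposition}
\begin{proof}
Let $X_T=\{x\in W^2:Q(x)=T\}$. This is a closed subvariety of $W^2$. By Witt's theorem, the isometry group acts transitively on $X_T(F)$ and on $X_T(\A)$, and the stabilizer of $x_0$ is $U(W')$. The integral over $[N]$ retains the terms of the theta series indexed by $X_T(F)$. So for $(g,g')\in R(\A)$ with $g'\in G'(\A)^+$,
$$
\theta(\varphi,\Phi)^T(g')=\int_{U(W')(\A)\backslash U(W)(\A)}\omega(g_1g,g')\Phi(x_0)\int_{[U(W')]}\varphi(ug_1g)\,du\,dg_1.
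$$
Take $g=(h,h')\in H(\A)^+$ and $g'=m(h)$. Conjugation by $g$ normalizes $U(W)$ and $U(W')$ and preserves their Haar measures, so we may replace $g_1$ by $gg_1g^{-1}$. Since $g^{-1}x_0a_h=x_0$ and $j(g,a_h)=1$, formula \eqref{weil} gives
$$
\theta(\varphi,\Phi)^T(m(h))=\int_{U(W')(\A)\backslash U(W)(\A)}\Phi(g_1^{-1}x_0)\int_{[U(W')]}\varphi\big(u\,(h,h')\,g_1\big)\,du\,dg_1.
$$
Now multiply by $f(h)$ and integrate. The projection $H\to GU(W_2)$ has kernel $U(W')$, and it is surjective on the subgroups marked $+$, over both $F$ and $\A$. Hence the integrals over $u$ and $h$ combine to give \eqref{period}. Fubini's theorem applies, because $\varphi$ and $f$ are bounded and a Schwartz function is integrable on the closed orbit $X_T(\A)$. This proves \eqref{identity}.

Finally, $g\mapsto\cP(\pi(g)\varphi,f)$ is a continuous function on $X_T(\A)$, and every element of $C_c^\infty(X_T(\A))$ is the restriction of some $\Phi$. The last assertion follows.
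\end{proof}

\begin{remark}\label{isometry}
We will also use this calculation for isometry groups. Let $W$ be a hermitian space of any rank over $E$, and let $\chi_W$ be the splitting character, so that $\omega(m(a,1))$ acquires the factor $\chi_W(\det a)$. If $W$ does not represent $T$, then $\theta(\varphi,\Phi)^T=0$. If it does, the same proof gives \eqref{identity}, with $\cB$ taken over $[U(W_2)]$ and with $\cP$ replaced by
$$
\int_{[U(W_2)\times U(W')]}\varphi(h,h')f(h)\chi_W(\det h)\,dh\,dh'.
$$
\end{remark}

\section{Bessel Periods and Triality}\label{bessel}

\subsection{An Exceptional Isogeny}
The determinant is a non-degenerate quadratic form $q$ on $J$. Let $q(x,y)=q(x+y)-q(x)-q(y)$, and put $y^\sharp=\operatorname{tr}(y)-y$. Then $q(x,y^\sharp)=(x,y)$ and $q(T^\sharp)=\det T\ne0$. Let $U$ be the orthogonal sum of $J$ and a hyperbolic plane, and let $U_0$ be the orthogonal complement of $T^\sharp$ in $J$. Their dimensions are $(8,5)$ in case (S) and $(6,3)$ in case (U).

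The stabilizer in $SO(U)$ of an isotropic line in the hyperbolic plane is a parabolic subgroup $(GL(1)\times SO(J))\ltimes J$. By definition, the Bessel period for $SO(U)\times SO(U_0)$ is the integral over its subgroup $SO(U_0)\ltimes J$ against the character $x\mapsto\psi(q(x,T^\sharp))^{-1}$.

\begin{lemma}\label{isogeny}
There is a central $F$-isogeny $\iota:SO(U)\to G'/Z$ with the following properties.
\begin{enumerate}
\item It sends $x\in J$ to $n(x)$, and $t\in GL(1)$ to $m(t,t)$.
\item It maps $SO(U_0)$ isomorphically onto $m(GU(W_2))/Z$.
\end{enumerate}
Consequently, $\cB(\xi,f)$ is the Bessel period of $\xi\circ\iota$ and $f$.
\end{lemma}
\begin{proof}
The Lie algebras of $SO(U)$ and $G'/Z$ are simple and are graded in degrees $-1,0,1$ by the two parabolic subgroups. In both, the pieces of degree $\pm1$ are copies of $J$. By the Tits-Kantor-Koecher construction, such a graded Lie algebra is determined by its Jordan pair, that is, by the operation $-\frac12[x,[x,y]]$ for $x,y$ of opposite degrees $\pm1$. For $G'/Z$ this operation is $xyx$. For $SO(U)$, suitably normalized, it is $q(x,y)x-q(x)y$. Since $J$ is a Jordan algebra of degree $2$, we have
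$$
xyx=q(x,y^\sharp)x-q(x)y^\sharp .
$$
So the identity in degree $1$ and the isometry $\sharp$ in degree $-1$ extend to an isomorphism of graded Lie algebras. This gives an isomorphism $SO(U)/\{\pm1\}\cong G'/Z$ of adjoint groups, and (1) holds.

The Levi subgroup $M/Z$ acts faithfully on $J$, and its image is that of $GL(1)\times SO(J)$, namely $GSO(J)$. A similitude which fixes the linear form $q(\cdot,T^\sharp)$ has multiplier $1$, because $q(T^\sharp)\neq0$. So the stabilizer of this form in $GSO(J)$ is $SO(U_0)$, which gives (2).
\end{proof}

In case (S) with $D$ split, $\iota$ carries the stabilizer of a line to a Siegel parabolic. It therefore differs from the usual map $SO(8)\to PGSO(8)$ by triality.

\subsection{The Theorem of Jiang and Zhang}
Let $\tau$ and $\tau_0$ be irreducible cuspidal representations of $SO(U)(\A)$ and $SO(U_0)(\A)$ which are tempered almost everywhere. Their Arthur parameters are then generic, and we regard them as isobaric representations $\Pi$ and $\Sigma$. The following is a case of \cite[Theorem 5.7]{jz}.

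\begin{theorem}\label{JZ}
If the Bessel period is non-zero on $\tau\otimes\tau_0$, then $L(1/2,\Pi\times\Sigma)\neq0$.
\end{theorem}

We also use one consequence of the local Gross-Prasad conjecture for generic parameters \cite{mw}. Suppose that $U$ has trivial discriminant, $v$ is finite, and $\tau_v\otimes\tau_{0,v}$ has a non-zero Bessel functional. Then
\begin{equation}\label{sign}
\varepsilon(1/2,\Pi_v\times\Sigma_v,\psi_v)=1\iff SO(U_0)\text{ is split at }v.
\end{equation}

\section{A Seesaw Identity}\label{seesaw}

In this section $\pi$ is exceptional. We identify $PGSO(3,3)$ with $PGL(4)$. For a cuspidal representation $\Xi$ of $PGL_4(\A)$, we write $\Theta(\Xi)$ for its lift to $GSp(6)$.

\subsection{Exceptional Representations}
Let $\mathcal A$ be the set of irreducible cuspidal representations $\Xi$ of $PGL_4(\A)$ such that $\wedge^2c(\Xi_v)\oplus1=\std c(\pi_v)$ for almost all $v$. It is stable under quadratic twists. Let $\mathcal A(\pi)$ be the subset on which
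\begin{equation}\label{spin}
c(\Xi_v)\oplus c(\Xi_v)^{-1}=\rho(c(\pi_v))\quad\text{for almost all }v.
\end{equation}

\begin{lemma}\label{span}
For $\Xi\in\mathcal A$, the lift $\Theta(\Xi)$ is cuspidal. Moreover, $\pi$ is contained in the sum of the $\Theta(\Xi)$ with $\Xi\in\mathcal A(\pi)$, and all constituents of this sum are nearly equivalent to $\pi$.
\end{lemma}
\begin{proof}
We have $L^S(s,\pi,\std)=\zeta^S(s)L^S(s,\Xi,\wedge^2)$, and the left side has at most a simple pole at $s=1$ \cite{yamana}. So $L^S(s,\Xi,\wedge^2)$ has no pole there. By \cite{grs}, the lift of $\Xi$ to $GSp(4)$ vanishes, and the tower property shows that $\Theta(\Xi)$ is cuspidal.

Let $\mathcal V$ be the sum of the $\Theta(\Xi)$ with $\Xi\in\mathcal A$. It is stable under multiplication by $\chi\circ\lambda$ for every quadratic Hecke character $\chi$. Write $\operatorname{res}$ for restriction of functions to $Sp_6(\A)$.

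The lift of $\pi$ to $PGL(4)$ is cuspidal by (A1), and its constituents lie in $\mathcal A$ by Corollary \ref{satake}. By a theorem of M\oe glin \cite{moeglin}, an irreducible cuspidal representation of $Sp_6(\A)$ with a non-zero cuspidal lift to $O(3,3)$ is recovered by lifting back. This applies to every constituent of $\operatorname{res}\pi$, as they are conjugate under $GSp_6(F)$ and the split quadratic space is isometric to all its multiples. For the same reason, complex conjugation of the kernel is harmless. An integral over $[O(3,3)]$ is a finite combination of integrals of right translates over $[SO(3,3)]$. Hence $\operatorname{res}\pi\subset\operatorname{res}\mathcal V$.

Let $\varphi\in\pi$, and let $\varphi^\perp$ be its component orthogonal to $\mathcal V$. For $\eta\in\mathcal V$, the function
$$
g\mapsto\int_{[Sp(6)]}\varphi^\perp(g_1g)\overline{\eta(g_1g)}\,dg_1
$$
descends through $\lambda$ to the compact group $\A^\times/F^\times\A^{\times2}$. Its Fourier coefficients are the inner products of $\varphi^\perp$ with the forms $\eta\cdot(\chi\circ\lambda)\in\mathcal V$, so it vanishes. Thus $\operatorname{res}\varphi^\perp$ both lies in $\operatorname{res}\mathcal V$ and is orthogonal to it, and is zero. Applying this to all right translates of $\varphi$ gives $\varphi^\perp=0$. So $\pi\subset\mathcal V$.

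By Corollary \ref{satake}, all constituents of a given $\Theta(\Xi)$ are nearly equivalent. If $\Theta(\Xi)\ne0$, they are nearly equivalent to $\pi$ exactly when \eqref{spin} holds. The remaining $\Xi$ may therefore be discarded.
\end{proof}

\subsection{The $\Theta$-Lift of the Trivial Representation}
Let $V$ be the split quadratic space of dimension $6$, and realize the Weil representation for $SL(2)\times O(V)$ on $\cS(V(\A))$. Call $\Phi$ \emph{admissible} if $\omega(h)\Phi(0)=0$ for all $h\in SL_2(\A)$. This condition is preserved by the similitude action. For admissible $\Phi$ the theta series has no term at $0$, so it is rapidly decreasing on $[SL(2)]$, with bounds of moderate growth in the orthogonal variable. We may then define
$$
I(g,\Phi):=\int_{[SL(2)]}\theta(h_1h,g;\Phi)\,dh_1,\qquad g\in GO(V)(\A),\ \det h=\lambda(g).
$$

Every $\Phi$ can be made admissible by a Hecke operator, as is usual in the regularization of theta integrals. The function $h\mapsto\omega(h)\Phi(0)$ lies in the normalized principal series of $|\cdot|^2$, whereas the trivial representation belongs to that of $|\cdot|$. Choose a finite place $v$ at which $\Phi$ is spherical, and an element $z$ of the spherical Hecke algebra of $SL_2(F_v)$ with eigenvalue $0$ on the former and $1$ on the latter. Then $\omega(z)\Phi$ is admissible, and each $SL_2(\A)$-invariant functional has the same value on $\Phi$ and on $\omega(z)\Phi$.

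Let $\mathcal E$ be the space of values at $s=1/2$ of the mirabolic Eisenstein series on $PGL(4)$. It is a quotient of the irreducible representation unitarily induced from the trivial character of the parabolic of type $(3,1)$. By the functional equation, the parabolic of type $(1,3)$ gives the same space.

\begin{lemma}\label{SW}
For admissible $\Phi$, the function $I(\cdot,\Phi)$ on $PGL_4(\A)$ lies in $\mathcal E$. These functions span a dense subspace of $\mathcal E$.
\end{lemma}
\begin{proof}
A partial Fourier transform $\Phi\mapsto\widehat\Phi$ takes us to the model $\cS((\A^2)^3)$, on which $SL(2)$ acts linearly. The function $g\mapsto\omega(h,g)\widehat\Phi(0)$ does not depend on $h$, and lies in the representation of $GO(V)(\A)$ unitarily induced from the trivial character of the Siegel parabolic. By the boundary case of the regularized Siegel-Weil formula \cite[\S7]{gqt}, the Eisenstein series of this section agrees on $O(V)(\A)$ with a fixed non-zero multiple of $I(\cdot,\Phi)$. On both sides, right translation by $g$ amounts to replacing $\Phi$ by $\omega(h,g)\Phi$, so they agree on $GO(V)(\A)$. On the identity component, the Eisenstein series is a sum of two terms, one for each family of maximal isotropic subspaces. These have types $(3,1)$ and $(1,3)$, which proves the first assertion.

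By irreducibility, it remains to show that some $I(\cdot,\Phi)$ is non-zero. Let $x\in(F^2)^3$ have non-zero alternating Gram matrix $\beta$. The triples with Gram matrix $\beta$ form one free $SL_2(F)$-orbit. So the $\beta$-th Fourier coefficient of $I(\cdot,\omega(z)\Phi)$ at the identity is $\int_{SL_2(\A)}\widehat\Phi(h^{-1}x)\,dh$, which is non-zero for suitable $\Phi$.
\end{proof}

\subsection{The Period as a Rankin-Selberg Integral}
Let $\Theta(\sigma)$ be the lift of $\sigma$ to $PGL(4)$.

\begin{lemma}\label{sigmalift}
The representation $\Theta(\sigma)$ is a sum of copies of $\Sigma$. It has a non-zero Whittaker coefficient if and only if $\sigma$ is globally generic.
\end{lemma}
\begin{proof}
The second assertion is in \cite{grs}. By (A1), the lifts of $\sigma$ to $O(0)$ and $O(1,1)$ vanish. By the tower property, the only possible non-zero constant term of $\Theta(\sigma)$ is along the parabolic of type $(2,2)$. It lies in the representation unitarily induced from the lift of $\sigma$ to $GSO(2,2)$, which is cuspidal. The kernel of the constant term map consists of cusp forms, and so is a direct summand of $\Theta(\sigma)$. Thus $\Theta(\sigma)$ is a direct sum of irreducible representations, each cuspidal or unitarily induced from cuspidal data. By Corollary \ref{satake} they have the Satake parameters of $\Sigma$ almost everywhere. By \cite{js}, they are isomorphic to $\Sigma$.
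\end{proof}

\begin{proposition}\label{RS}
Let $\Xi\in\mathcal A$. The period $\cP$ is non-zero on $\Theta(\Xi)\otimes\sigma$ if and only if $\sigma$ is globally generic and $L(1/2,\Xi\times\Sigma)\neq0$.
\end{proposition}
\begin{proof}
By continuity, it suffices to consider the forms $\theta(\xi,\Phi_2\otimes\Phi_1)$ with $\xi\in\Xi$, $\Phi_2\in\cS(V^2(\A))$ and $\Phi_1\in\cS(V(\A))$. Their period is an invariant functional of $\Phi_1$ for $U(W')=SL(2)$, so we may assume that $\Phi_1$ is admissible. Then, with compatible measures,
\begin{equation}\label{see}
\cP(\theta(\xi,\Phi_2\otimes\Phi_1),f)=\int_{[PGL(4)]}\xi(g)\,\theta(f,\Phi_2)(g)\,I(g,\Phi_1)\,dg.
\end{equation}
Indeed, each side is the integral of $\xi(g)f(h)\theta(h,g;\Phi_2)\theta(h',g;\Phi_1)$ over the automorphic quotient, modulo scalars, of the group of triples $(h,h',g)$ with equal multipliers. This integral converges absolutely, because $\xi$ and $f$ are cusp forms and $\Phi_1$ is admissible.

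By Lemma \ref{SW}, the right side of \eqref{see} is a Rankin-Selberg integral for $GL(4)\times GL(4)$ at $s=1/2$, with the Eisenstein series ranging over a dense subspace of $\mathcal E$. Since $\xi$ is cuspidal, it unfolds to the Whittaker coefficients of $\xi$ and $\theta(f,\Phi_2)$. By Lemma \ref{sigmalift}, it vanishes if $\sigma$ is not globally generic. Otherwise the second coefficient ranges over the Whittaker model of $\Sigma$. The integral is then $L(s,\Xi\times\Sigma)$ times an entire function, and that function is non-zero at $1/2$ for suitable data \cite{jpss,jacquet}.
\end{proof}

\section{The Non-Vanishing of the Central Value}\label{forward}

We return to an arbitrary datum.

\begin{theorem}\label{main}
Suppose that $\cP$ is non-zero on $\pi\otimes\sigma$. Then $\Pi$ exists, and
$$
L(1/2,\pi\times\sigma)\neq0.
$$
Moreover, in case (S), the algebra $D$ splits at a finite place $v$ if and only if $\varepsilon(1/2,\Pi_v\times\Sigma_v,\psi_v)=1$.
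\end{theorem}
\begin{proof}
Suppose first that $\pi$ is exceptional. By Lemma \ref{span}, the period is non-zero on $\Theta(\Xi)\otimes\sigma$ for some $\Xi\in\mathcal A(\pi)$. By \eqref{spin} we may take $\Pi=\Xi\boxplus\Xi^\vee$. Since $\Sigma$ is self-dual, Proposition \ref{RS} gives
\begin{equation}\label{square}
L(1/2,\Pi\times\Sigma)=|L(1/2,\Xi\times\Sigma)|^2\neq0.
\end{equation}
Each local root number is the product of those of $\Xi_v\times\Sigma_v$ and its dual. It equals $1$, since the central characters are trivial, and $D$ is split.

Now suppose that $\pi$ is not exceptional. By Lemma \ref{cusp} and Proposition \ref{unfold}, there is an irreducible cuspidal $\pi'\subset\Theta(\pi)$ such that $\cB\neq0$ on $\pi'\otimes\sigma$. A central isogeny identifies the unipotent radicals of parabolic subgroups, so the functions $\xi\circ\iota$ with $\xi\in\pi'$ are cusp forms on $SO(U)$. By Lemma \ref{isogeny}, some irreducible summand $\tau$ of this space has a non-zero Bessel period against $\sigma$.

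By Corollary \ref{satake}, the standard Satake parameter of $\tau_v$ is $\rho(c(\pi_v))$ for almost all $v$. So $\tau$ is tempered almost everywhere, and its Arthur parameter is the required $\Pi$. Theorem \ref{JZ} gives $L(1/2,\Pi\times\Sigma)\neq0$. In case (S), the group $SO(U_0)\cong PGU(W_2)$ is split at $v$ exactly when $D$ is, so \eqref{sign} completes the proof.

In case (U), we must also treat the standard $L$-function. Some irreducible constituent of the restriction of $\pi$ to $U(W)$ has a non-zero cuspidal lift to $U(2,2)$. By the Rallis inner product formula in equal rank \cite[\S10]{yamana}, its complete standard $L$-function is non-zero at $1/2$. Its parameter is generic, so its local components are Langlands quotients with exponents less than $1/2$ \cite{mok,kmsw}. The local $L$-factors are therefore holomorphic at $1/2$ \cite{yamana}, and $L^S(1/2,\pi,\std)\neq0$.
\end{proof}

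\section{The Wan-Zhang Conjecture for $\Theta$-Lifts}\label{converse}

The $L$-function depends only on the near equivalence class. In view of Theorem \ref{main}, what remains in each case below is to construct a non-zero period from a non-zero $L$-value.

\subsection{The Symplectic Case}

\begin{theorem}\label{convS}
If $\pi$ is exceptional, then $\Pi$ exists and Conjecture \ref{conj} holds for every $\sigma$.
\end{theorem}
\begin{proof}
By Lemma \ref{span}, there is some $\Xi\in\mathcal A(\pi)$, and $\Pi=\Xi\boxplus\Xi^\vee$. Suppose that $L(1/2,\pi\times\sigma)\neq0$. By the equality in \eqref{square}, $L(1/2,\Xi\times\Sigma)\neq0$. Automorphic descent \cite{descent} gives a globally generic cuspidal representation $\sigma^0$ of $PGSp_4(\A)$ with transfer $\Sigma$. By Proposition \ref{RS}, the period is non-zero on $\pi^0\otimes\sigma^0$ for some irreducible $\pi^0\subset\Theta(\Xi)$. By Lemma \ref{span}, $\pi^0$ is cuspidal and nearly equivalent to $\pi$.
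\end{proof}

\subsection{The Unitary Case}
Let $\chi_E$ be the quadratic character of $E/F$, and write $BC$ for base change to $E$. We use the Gan-Gross-Prasad conjecture for $U(3)\times U(2)$, which is a theorem \cite{bplzz,bpcz}, in the following form. Let $\Psi_3$ and $\Psi_2$ be generic discrete parameters for $U(3)$ and $U(2)$ with $L(1/2,\Psi_3\times\Psi_2)\neq0$. Then there are hermitian spaces $W_2^0\subset W_3^0$, and cuspidal representations of their unitary groups with base changes $\Psi_2$ and $\Psi_3$, whose period over $[U(W_2^0)]$ is non-zero.

\begin{theorem}\label{convU}
In case (U), suppose that the restriction of $\pi$ to $U(W)$ has base change $\Upsilon\boxplus\mu$, where $\Upsilon$ is a cuspidal representation of $GL_3(\A_E)$ and $\mu$ is a character. Then $\Pi$ exists and Conjecture \ref{conj} holds for every $\sigma$.
\end{theorem}
\begin{proof}
Both $\Upsilon$ and $\mu$ are conjugate self-dual of sign $-1$, so $\mu|_{\A^\times}=\chi_E$. The central character of $\Upsilon$ is $\mu^{-1}$, since that of $\pi$ is trivial. By Lemma \ref{inert}, we may take for $\Pi$ the automorphic induction of $\Upsilon\otimes\mu$. Assume that $L(1/2,\pi\times\sigma)\neq0$. Then
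\begin{equation}\label{two}
L(1/2,(\Upsilon\otimes\mu)\times BC(\Sigma))\neq0\quad\text{and}\quad L^S(1/2,\Upsilon\boxplus\mu)\neq0.
\end{equation}

We first construct a Shalika period. Put $\Psi_3=\Upsilon\otimes\mu^{-1}$ and $\Psi_2=BC(\Sigma)\otimes\mu^2$. They have signs $+1$ and $-1$, and $\Psi_2$ is either cuspidal or a sum of two distinct characters of sign $-1$. By \eqref{two}, the Gan-Gross-Prasad theorem applies. The character $\mu\circ\det$ of a unitary group has base change $\mu^2\circ\det$. So we obtain cuspidal representations $\pi_3$ of $U(W_3^0)$ and $\sigma_2$ of $U(W_2^0)$, with base changes $\Psi_3$ and $BC(\Sigma)$, such that
$$
\int_{[U(W_2^0)]}\varphi(h)f(h)\mu(\det h)\,dh\neq0
$$
for some $\varphi\in\pi_3$ and $f\in\sigma_2$. The central character of $\sigma_2$ is trivial, and that of $\pi_3$ is the restriction of $\mu^{-2}$. Hence the integral above is a positive multiple of the period over $[U(W_2^0)\times U(1)]$ in Remark \ref{isometry}, with $\chi_W=\mu$.

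Let $T$ be a Gram matrix of $W_2^0$. By that remark, the lift of $\pi_3$ to $U(2,2)$ has a non-zero Shalika period against $\sigma_2$. The lift is cuspidal, since otherwise $\pi_3$ would lift to a smaller split unitary group, and $\Psi_3$ would contain a character. Choose an irreducible summand $\pi'$ with non-zero Shalika period. By the unramified correspondence \cite{kudla}, its base change is $(\Psi_3\otimes\mu)\boxplus\mu=\Upsilon\boxplus\mu$.

Next we lift $\pi'$ to a hermitian space of rank $4$. By (A1), it has no lift to a hermitian space of smaller even rank. By \eqref{two}, its complete standard $L$-function is non-zero at $1/2$. So it has a non-zero cuspidal lift to $U(W^0)$ for some $W^0$ of rank $4$ \cite[\S\S9--10]{yamana}. By the involutivity of the correspondence at first occurrence \cite{wu}, $\pi'$ is the lift of an irreducible cuspidal representation $\pi_4$ of $U(W^0)$, again with base change $\Upsilon\boxplus\mu$. Now apply Remark \ref{isometry} to $W^0$, with $\chi_W=1$. It shows that $W^0=W_2^0\oplus W''$ for some $W''$, and that
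\begin{equation}\label{isoperiod}
\int_{[U(W_2^0)\times U(W'')]}\varphi(h,h')f(h)\,dh\,dh'\neq0
\end{equation}
for some $\varphi\in\pi_4$ and $f\in\sigma_2$.

Finally we pass to similitude groups, by using forms supported on a subgroup of index $2$, as is done for $U(2)$ in \cite{nharris}. For $Y=W^0$ or $W_2^0$, the kernel of $\chi_E\circ\lambda$ on $GU(Y)(\A)$ is $Z(\A)GU(Y)(F)U(Y)(\A)$. The forms $\varphi$ and $f$ have trivial central characters. By the Hasse norm theorem, they extend uniquely to these kernels as left $Z(\A)GU(Y)(F)$-invariant functions. Extending further by zero gives cusp forms on $PGU(W^0)$ and $PGU(W_2^0)$, whose period \eqref{period} is a positive multiple of \eqref{isoperiod}. So $\cP\neq0$ on $\pi^0\otimes\sigma^0$, for some irreducible summands of the representations which they generate.

The transfer of $\sigma^0$ to $GL(2)$ has the same base change as $\Sigma$, so it is $\Sigma$ or $\Sigma\otimes\chi_E$. Twisting both $\pi^0$ and $\sigma^0$ by $\chi_E\circ\lambda$ does not change the period, so we may assume that it is $\Sigma$. By Lemma \ref{inert}, $\pi^0$ is nearly equivalent to $\pi$.
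\end{proof}

\appendix
\section{Satake parameters}

Let $v$ be a finite place at which all data are unramified. We consider either a split symplectic-orthogonal pair over $L=F_v$, or a pair of even quasi-split unitary groups for a field $L=E_v$, with trivial splitting characters. Let $n$ be the Witt index of the symplectic (or first hermitian) space $W$, and $r$ that of the other space. For isometry groups, the unramified correspondence \cite{rallis2,kudla} has the following properties.
\begin{itemize}
\item[(A1)] If $r<n$, then no tempered unramified representation of $U(W)$ occurs.
\item[(A2)] If $r=n$, or if $r=n+1$ in the symplectic-orthogonal case, then one of two corresponding unramified representations is tempered if and only if the other is.
\end{itemize}
For similitude groups, the isometry correspondence leaves an unramified quadratic twist undetermined. Such a twist changes the sign of $\rho(c(\pi_v))$, so we need to determine it.

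Write $t(a_1,\dots,a_n;\lambda)$ for the element of the maximal torus of $GU(W)$ which has multiplier $\lambda$ and scales a basis $y_1,\dots,y_n$ of a maximal isotropic subspace by the $a_i$. Write $t'(a_1,\dots,a_r;\lambda)$ for the corresponding element of the other group.

\begin{lemma}\label{unram}
Let $(r,n)$ be as in (A2). Let $\pi_v$ and $\pi_v'$ be irreducible unramified representations of the two similitude groups, with trivial central characters and one of them tempered. Suppose that there is a non-zero equivariant map $\omega_v\otimes\pi_v\to\pi'_v$. Then their inducing characters $\chi$ and $\chi'$ can be chosen so that
$$
\chi'(t'(a_1,\dots,a_r;\lambda))=\chi(t((a_i)_{i\in I};\lambda))
$$
for some subset $I\subset\{1,\dots,r\}$ of size $n$.
\end{lemma}
\begin{proof}
We argue as in \cite{kudla}. By (A2) and the condition on central characters, both representations are tempered. Embed $\pi_v'$ in the principal series of a unitary character $\chi'$. This gives a non-zero functional on $\omega_v\otimes\pi_v$ which is equivariant for the pairs $(g,b')$ with $b'$ in the Borel subgroup.

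In the model $\cS(W^r)$, the action is given by the formulas \eqref{weil}. The coinvariants for the Siegel unipotent radical are the Schwartz functions on the set of $r$-tuples with totally isotropic span. Our group has finitely many orbits on this set, indexed by the subsets $I=\{i_1<\dots<i_j\}$ with $j\le n$. A representative has $y_k$ in position $i_k$ and $0$ elsewhere. One of these orbits supports a non-zero equivariant functional.

Apply Frobenius reciprocity to this orbit. We get a non-zero functional on $\pi_v$ which is invariant under the unipotent radical of the stabilizer of the flag defined by $y_1,\dots,y_j$, and under the isometry group of $\langle y_1,\dots,y_j\rangle^\perp/\langle y_1,\dots,y_j\rangle$. If $j<n$, the normalized Jacquet module of $\pi_v$ for the Borel subgroup then has a non-unitary character, contrary to temperedness. So $j=n$. The stabilizer contains the pairs $(t((a_i)_{i\in I};\lambda),t'(a;\lambda))$, and we obtain the stated identity up to a product of modulus characters. That product is positive, while $\chi$ and $\chi'$ are unitary, so it is trivial.
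\end{proof}

\begin{corollary}\label{satake}
The following hold for almost all $v$.
\begin{enumerate}
\item If $\pi'$ is an irreducible quotient of $\Theta(\pi)$, then the unramified constituent of $\pi'_v\circ\iota$ has standard Satake parameter $\rho(c(\pi_v))$.
\item If $\pi$ on $PGSp(6)$ corresponds to $\Xi$ on $PGL(4)$, then \eqref{spin} holds and $\std c(\pi_v)=\wedge^2c(\Xi_v)\oplus1$. These two identities determine $c(\pi_v)$ among its quadratic twists.
\item If $\sigma$ on $PGSp(4)$ corresponds to $\Xi$ on $PGL(4)$, then $c(\Xi_v)=c(\Sigma_v)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\varpi$ be a uniformizer. For $PGSp(2n)$, the eigenvalues of the Satake parameter in the spin representation are the $\chi(t(\varpi^{e};\varpi))$ with $e\in\{0,1\}^n$. For $PGSO(2r)$, those in a half-spin representation are the $\chi'(t'(\varpi^e;\varpi))$ with $e\in\{0,1\}^r$ and $\sum e_i$ of fixed parity. By Lemma \ref{unram}, the spin eigenvalues are those of either half-spin representation if $r=n+1$, and of their sum if $r=n$. This gives (3) and the identities in (2). For the last claim in (2), suppose that the spin eigenvalues are stable under negation. Then their sum $\chi(t(1;\varpi))\prod_i(1+\alpha_i)$ vanishes, where the $\alpha_i^{\pm1}$ and $1$ are the standard eigenvalues. So some $\alpha_i=-1$, and the corresponding Weyl reflection carries $\chi$ to its quadratic twist.

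By Lemma \ref{isogeny}(1), the standard representation of the $L$-group of $SO(U)$ pulls back to the representation whose highest weight is the cocharacter $t\mapsto m(t,t)$, with the Galois group fixing a highest weight vector. In case (S) this is a half-spin representation, so (1) follows. In case (U) it is $\rho$. At an inert place, Lemma \ref{unram} gives $\pi'_v\cong\pi_v$. At a split place, $PGU(W)(F_v)$ is a quotient of $U(W)(F_v)=GL_4(F_v)$, so the correspondence for isometry groups suffices.
\end{proof}

\begin{lemma}\label{inert}
In case (U), suppose that the restriction of $\pi$ to $U(W)$ has base change $\Upsilon\boxplus\mu$, with $\mu|_{\A^\times}=\chi_E$. For almost all $v$, this determines $c(\pi_v)$, and $\rho(c(\pi_v))$ is the Satake parameter of the automorphic induction of $\Upsilon\otimes\mu$.
\end{lemma}
\begin{proof}
At a split place, the first claim is clear. The second follows from
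$$
\wedge^2(\Upsilon\oplus\mu)=(\Upsilon\otimes\mu)\oplus(\Upsilon\otimes\mu)^\vee,
$$
which holds because the central character is trivial.

At an inert place, let $\alpha_1,\alpha_2,\beta$ be the values of $\chi$ at $t(\varpi,1;1)$, $t(1,\varpi;1)$ and $t(1,1;\varpi)$. Then $\alpha_1\alpha_2\beta^2=1$. The base change has eigenvalues $\alpha_1^{\pm1},\alpha_2^{\pm1}$, and these include $\mu(\varpi)=-1$. So we may assume that $\alpha_2=-1$, and then $\beta^2=-\alpha_1^{-1}$. The reflection in the second coordinate replaces $\beta$ by $\alpha_2\beta=-\beta$, so $c(\pi_v)$ is determined. The eigenvalues of $\rho(c(\pi_v))$ are
$$
\{\beta,\ \alpha_1\beta,\ \alpha_2\beta,\ \alpha_1\alpha_2\beta,\ 1,\ -1\}=\{\pm\beta,\ \pm\beta^{-1},\ \pm1\}.
$$
These are the square roots of the eigenvalues $\beta^{2},\beta^{-2},1$ of $\Upsilon_v\otimes\mu_v$, as required.
\end{proof}

\end{document}
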